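\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Ageo}{(\mathbf{A_{geo}})}
\newcommand{\Areg}{(\mathbf{A_{reg}})}
\newcommand{\Agr}{(\mathbf{A_{gr}})}

\title{Uniqueness and non-uniqueness for obliquely reflected BSDEs with a fully coupled driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of reflected BSDEs with interconnected obstacles, as they arise in optimal switching, when each component of the driver may depend on all the rows of $Z$. We show that uniqueness is decided by the switching graph. For constant costs and bounded data, the system is well posed for every Lipschitz driver if and only if no mode has two non-redundant exits. The positive half rests on a total variation estimate for the increasing processes, which makes $Z$ locally Lipschitz in $BMO$, and on a series of small perturbations. It also covers diagonally quadratic drivers, randomized switching and Harrison--Reiman reflection in an orthant. The negative half is a Markovian example with two solutions. It shows that the classical problem with three or more modes loses uniqueness as soon as one off-diagonal dependence on $Z$ is allowed.
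\end{abstract}

\section{Introduction}

Scalar reflected backward stochastic differential equations (BSDEs) with a Lipschitz driver have been well understood since the work of El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. In higher dimension, much depends on the direction in which the solution is pushed. Normal reflection in a convex set is monotone, and G\'egout-Petit and Pardoux \cite{GP} proved that it is well posed for every Lipschitz driver. The reflections met in applications are usually oblique.

The standard example is optimal switching. A system runs in one of $n$ modes, and can be moved from mode $i$ to mode $j$, at a cost $c_{ij}$, when $(i,j)$ is an edge of a directed graph $\mathcal G$. The values $Y^i$ attached to the modes solve
\begin{equation}\label{eq:switch}
\left\{\begin{aligned}
&dY^i_t=-f^i(t,Y_t,Z_t)\,dt-dK^i_t+Z^i_t\,dW_t,\qquad Y^i_T=\xi^i,\\
&Y^i_t\ge \max_{j:\,(i,j)\in\mathcal G}\,(Y^j_t-c_{ij}),\\
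&K^i\text{ is continuous, increasing, and grows only when equality holds above.}
\end{aligned}\right.
\end{equation}

\paragraph*{}
Hamad\`ene and Jeanblanc \cite{HJ} treated two modes and Djehiche, Hamad\`ene and Popier \cite{DHP} any number of modes, for given running rewards. Hu and Tang \cite{HT} proved existence and uniqueness when $f^i$ depends on $(y^i,z^i)$. Hamad\`ene and Zhang \cite{HZ} allowed a monotone dependence on the other components of $y$, and Chassagneux, Elie and Kharroubi \cite{CEK} removed the monotonicity. B\'en\'ezet, Chassagneux and Richou \cite{BCR} let the destination of a switch be random, and Luo and Zhu \cite{LZ} considered quadratic growth in $z^i$. In all these uniqueness results, $f^i$ sees only its own row $z^i$ of $z$.

Drivers which depend on the whole of $z$ were studied by De Angelis, Ferrari and Hamad\`ene \cite{DFH} and by Chassagneux and Richou \cite{CR}, who obtained existence in a Markovian setting. The uniqueness theorem of \cite{CR} concerns smooth domains with a regular field of reflection, and does not apply at the corners of the domain of \eqref{eq:switch}. For oblique reflection in an orthant, Ramasubramanian \cite{Ram} proved well-posedness with a driver that does not depend on $z$. To our knowledge it has remained open, even in the Markovian case, whether \eqref{eq:switch} has a unique solution for a general Lipschitz driver.

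The obstruction is easy to locate. For two solutions, $\Delta Y$ is controlled linearly by the data. It\^o's formula then bounds $E\int|\Delta Z|^2dt$ by $\norm{\Delta Y}_\infty E[K_T+K'_T]$, up to harmless terms. So $Z$ is only known to be $\frac12$-H\"older in the data, which is not enough once it is fed back into the driver.

In this paper we answer the question for constant costs and bounded data (theorem \ref{th:class}). After redundant edges are deleted, \emph{the system \eqref{eq:switch} is well posed for every Lipschitz driver if and only if no mode has two outgoing edges}. For the complete graph with the strict triangle inequality, this means $n\le2$.

\paragraph*{}
Our method comes from Lionnet's study \cite{Lio} of scalar quadratic reflected BSDEs. Extending an idea of Tevzadze \cite{Tev}, he reaches large data through a series of small perturbations, whose size is kept uniform by an a priori bound, and obtains a local Lipschitz estimate in $BMO$. The reflection term of a perturbation is a difference of increasing processes. It can be discarded there because the obstacle is never perturbed. In \eqref{eq:switch} the obstacle is part of the solution, so this term has to be estimated. For that we use a second ingredient of \cite{Lio}, the proof of the special comparison theorem, which follows \cite{EKPPQ} in identifying the dynamics of two semimartingales on the set where they coincide.

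In section \ref{sec:comp} we use this device to bound the total variation of $K-K'$. Estimates of this type go back to Shashiashvili \cite{Sha} for the Skorohod problem, and an $L^1$ version is used in \cite{Ram}. Here we localize the estimate so that it survives cycles of $\mathcal G$, and we convert it into a Lipschitz bound for $Z$ in $BMO$. Uniqueness follows.

In section \ref{sec:ex} we prove existence by a series of perturbations. We work with a class of reflections which also contains randomized switching and the Harrison--Reiman reflections \cite{HR} in an orthant. We allow the diagonally quadratic growth introduced in \cite{HT16}, and the driver need not be differentiable.

In section \ref{sec:branch} we show that a single mode with two exits destroys uniqueness, however short the horizon and however small the Lipschitz constant. The next section fixes the framework.

\section{Setting}\label{sec:set}

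Let $W$ be an $m$-dimensional Brownian motion on $[0,T]$ and $(\F_t)$ its augmented filtration. We write $E_\sigma$ for $E[\,\cdot\,|\F_\sigma]$. The set of modes is $I=\{1,\dots,n\}$. For $y\in\R^n$ we put $|y|=\max_i|y^i|$, and for $z$ with rows $z^i\in\R^m$ we put $|z|=\max_i|z^i|$. Given two objects $X$ and $X'$, we write $\Delta X=X-X'$.

\paragraph{Moves and domain.}\ \\
We are given a finite set of \emph{moves}. A move $a$ has an origin $i(a)\in I$, a vector $p^a\in\R^n$ and a cost $c^a\in\R$. Its \emph{gap} and the domain are
\[
g^a(y)=y^{i(a)}-p^a\cdot y+c^a,\qquad D=\{y\in\R^n:\ g^a(y)\ge0\text{ for all }a\}.
\]
A mode $i$ is \emph{tight} at $y\in D$ if $g^a(y)=0$ for some move $a$ with origin $i$. We always assume the following.
\begin{itemize}
\item[$\Ageo$] One of these two conditions holds:
\begin{itemize}
\item[(i)] every $p^a$ has nonnegative entries with sum at most $1$, and there is a point $y^\circ$ at which all the gaps are positive;
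\item[(ii)] $\sum_j|p^a_j|<1$ for every $a$.
\end{itemize}
\end{itemize}
Such a point $y^\circ$ also exists in case (ii): take all its coordinates equal and large. In both cases the gaps are $2$-Lipschitz.

In \eqref{eq:switch} the moves are the edges $(i,j)$, and $p^a$ is the $j$-th basis vector. Condition (i) then says that every cycle of $\mathcal G$ has positive total cost, which is the usual absence of free loops. A general probability vector $p^a$ describes a switch with a random destination.

We call a set $R\subset I$ \emph{simple} if each $i\in R$ is the origin of at most one move, and this move satisfies $p^a_j=0$ for $j\notin R$. We then denote the move by $(p^i,c^i)$ and its gap by $g^i$. The system is \emph{non-branching} if $I$ is simple.

\paragraph{Solutions.}\ \\
The terminal value $\xi$ is always $\F_T$-measurable, bounded and $D$-valued. A \emph{solution with drift} $\varphi$, where $\varphi$ is a progressive process, is an adapted triple $(Y,Z,K)$ such that for every $i$
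\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&dY^i=-\varphi^i\,dt-dK^i+Z^i\,dW,\qquad Y_T=\xi,\qquad Y_t\in D\text{ for all }t,\\
&K^i\text{ is continuous, increasing, null at }0,\text{ and carried by }\{t:\ i\text{ is tight at }Y_t\}.
\end{aligned}\right.
\end{equation}
We require $\sup_t|Y_t|$, $(\int_0^T|Z|^2dt)^{1/2}$, $K_T$ and $\int_0^T|\varphi|dt$ to be square integrable. It is a \emph{solution with driver} $f$ if $\varphi=f(\cdot,Y,Z)$. Drivers are progressively measurable, and we use two assumptions on them, with a constant $L$. The first one refers to a simple set $R$.
\begin{itemize}
\item[$\Areg$] $|f(t,0,0)|\le L$, and for every $i$
\[
|f^i(t,y,z)-f^i(t,y',z')|\le L\Big(|\Delta y|+\sum_{j\in R}|\Delta z^j|+(1+|z^i|+|z'^i|)\,|\Delta z^i|\Big).
\]
\item[$\Agr$] Either (a) $|f(t,y,z)|\le L(1+|y|+|z|)$, or (b) $|f^i(t,y,z)|\le L(1+|y|+|z^i|^2)$ for every $i$.
\end{itemize}
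For a non-branching system we take $R=I$. Every Lipschitz driver with $f(\cdot,0,0)$ bounded then satisfies $\Areg$ and $\Agr$(a).

\paragraph{Spaces of processes, notation.}\ \\
Let $J=[r,r']\subset[0,T]$, and let $\sigma$ range over the stopping times with values in $J$. We write $\norm{Y}_{\infty,J}$ for the essential supremum of $|Y|$ on $J\times\Omega$, and
\[
\norm{Z}_{2,J}^2=\sup_\sigma\Big\lVert E_\sigma\int_\sigma^{r'}|Z|^2dt\Big\rVert_\infty,\qquad
\norm{A}_{\var,J}=\sup_\sigma\Big\lVert E_\sigma\int_\sigma^{r'}|dA|\Big\rVert_\infty,
\]
for $A$ of finite variation. We put $\norm{\varphi}_{1,J}=\norm{\int_0^\cdot|\varphi|dt}_{\var,J}$. The interval is omitted when $J=[0,T]$. Thus $\norm{Z}_2$ is a $BMO$ norm of $\int Z\,dW$. The drifts with $\norm{\varphi}_1<\infty$ form a Banach space $\LL$. A solution is \emph{bounded} if $\norm{Y}_\infty+\norm{Z}_2<\infty$.

We use two facts from Kazamaki \cite{Kaz}. The first is the energy inequality
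\[
E_\sigma\Big(\int_\sigma^T|\varphi|dt\Big)^k\le k!\,\norm{\varphi}_1^k,\qquad k\ge1 .
\]
The second is that, if $\norm{\gamma}_2\le\Lambda$, then $\mathcal E(\int\gamma\,dW)$ is the density of a probability $Q$, and satisfies a reverse H\"older inequality whose exponent and constant depend only on $\Lambda$. Together they give
\begin{equation}\label{eq:bmo}
E^Q_\sigma\int_\sigma^{r'}|\psi|\,dt\le C(\Lambda)\,\norm{\psi}_{1,J}.
\end{equation}
Constants $C$ may change from line to line. They can always depend on $n$, $m$, $T$, $L$ and the moves.

\paragraph{Nearly tight moves.}
\begin{lemma}\label{lem:geo}
There is $\delta>0$ with the following property. Let $y\in D$ and $S\subset I$. For each $i\in S$, let $a_i$ be a move with origin $i$ and $g^{a_i}(y)\le4\delta$. Then the matrix $(|p^{a_i}_j|)_{i,j\in S}$ has spectral radius less than $1$.
\end{lemma}

\begin{proof}
In case (ii) any $\delta$ works. In case (i), take $5\delta=\min_ag^a(y^\circ)$. The matrix is substochastic. If its spectral radius is $1$, it has an invariant probability vector $\pi$ on $S$, by the Perron--Frobenius theorem. The nonnegative vector $\sum_i\pi_ip^{a_i}$ has mass at most $1$ and agrees with $\pi$ on $S$, so it vanishes outside $S$. Hence $\sum_i\pi_ig^{a_i}$ is a constant function. It is at most $4\delta$ at $y$ and at least $5\delta$ at $y^\circ$, a contradiction.
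\end{proof}

\section{Comparison estimates and uniqueness}\label{sec:comp}

The estimates of this section come from the following form of the argument used in \cite{EKPPQ} and \cite{Lio}. Its use lies in the freedom to choose the index when several processes achieve the maximum.

\begin{lemma}\label{lem:max}
(a) If $X\ge0$ is a continuous semimartingale, then $\int1_{\{X=0\}}dX$ is increasing.

(b) Let $V$ be the maximum of finitely many continuous semimartingales $X^k$, and let $\iota$ be a predictable index with $X^{\iota_t}_t=V_t$. Then $V-\sum_k\int1_{\{\iota=k\}}dX^k$ is increasing.
\end{lemma}

\begin{proof}
Since $X=X^+$, Tanaka's formula shows that the process in (a) is half the local time of $X$ at $0$. For (b), $V$ is a semimartingale, and the differential of the process under study is $\sum_k1_{\{\iota=k\}}1_{\{V-X^k=0\}}\,d(V-X^k)$. Apply (a) to each $V-X^k$.
\end{proof}

\subsection{Estimate for $Y$.}

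\begin{proposition}\label{prop:Y}
Consider two solutions whose drifts satisfy $\Delta\varphi^i=\gamma^i\cdot\Delta Z^i+\psi^i$ for every $i$. Assume either that $\gamma=0$, or that $\norm{\gamma}_2<\infty$ and both solutions are bounded. Then there is a process $\bar\gamma$ with $|\bar\gamma|\le|\gamma|$ such that, under $dQ=\mathcal E(\int\bar\gamma\,dW)_T\,dP$ and for all stopping times $\sigma\le\tau$,
\[
|\Delta Y_\sigma|\le E^Q_\sigma\Big[|\Delta Y_\tau|+\int_\sigma^\tau|\psi|\,dt\Big].
\]
\end{proposition}

\begin{proof}
The process $V=|\Delta Y|$ is the maximum of $0$ and of the $2n$ processes $\pm\Delta Y^i$. Fix $(t,\omega)$ with $V>0$, and suppose that $S=\{i:\Delta Y^i=V\}$ is not empty. We claim that some $i\in S$ is not tight at $Y_t$.

Otherwise each $i\in S$ has a move $a_i$ with $g^{a_i}(Y_t)=0\le g^{a_i}(Y'_t)$. This gives
\[
V=\Delta Y^i\le p^{a_i}\cdot\Delta Y .
\]
In case (ii) this is impossible. In case (i) it forces each $p^{a_i}$ to be a probability vector carried by $S$, which contradicts lemma \ref{lem:geo}. This proves the claim. If $S$ is empty, the same argument gives a mode $i$ with $-\Delta Y^i=V$ which is not tight at $Y'_t$.

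Taking the first such mode, we obtain a predictable sign $\epsilon$ and a predictable mode $\iota$ with $\epsilon\Delta Y^\iota=V$ and $-\epsilon\,d\Delta K^\iota\ge0$. On $\{V=0\}$ we select the zero process, and put $\epsilon=0$ and $\iota=1$. Lemma \ref{lem:max}(b) gives
\[
dV\ge-|\psi|\,dt+\epsilon\,\Delta Z^\iota\,(dW-\gamma^\iota dt).
\]
Take $\bar\gamma=\gamma^\iota$. The last term defines a $Q$-martingale. This is clear if $\gamma=0$, and otherwise follows from \eqref{eq:bmo} applied to $|\Delta Z|^2$.
\end{proof}

\begin{corollary}\label{cor:size}
For any solution with drift $\varphi$ and any stopping times $\sigma\le\tau$,
\begin{equation}\label{eq:size}
E_\sigma\Big[\sup_{[\sigma,\tau]}|Y|^2+\int_\sigma^\tau|Z|^2dt+|K_\tau-K_\sigma|^2\Big]\le C\,E_\sigma\Big[\Big(1+|Y_\tau|+\int_\sigma^\tau|\varphi|dt\Big)^2\Big].
\end{equation}
In particular, $\norm{Y}_\infty+\norm{Z}_2+\norm{K}_{\var}\le C(1+\norm{\xi}_\infty+\norm{\varphi}_1)$.
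\end{corollary}

\begin{proof}
The constant triple $(y^\circ,0,0)$ is a solution with drift $0$. Proposition \ref{prop:Y} with $\gamma=0$ and Doob's inequality give the bound on $Y^*=\sup_{[\sigma,\tau]}|Y|$. Next, It\^o's formula and the equation give
\begin{gather*}
E_\sigma\int_\sigma^\tau|Z^i|^2dt\le E_\sigma\Big[|Y_\tau|^2+2Y^*\Big(\int_\sigma^\tau|\varphi|dt+K^i_\tau-K^i_\sigma\Big)\Big],\\
K^i_\tau-K^i_\sigma\le2Y^*+\int_\sigma^\tau|\varphi|dt+\Big|\int_\sigma^\tau Z^idW\Big| .
\end{gather*}
Young's inequality yields \eqref{eq:size}. The last statement follows from the energy inequality.
\end{proof}

\subsection{Estimate for the increasing processes.}

The special comparison theorem of \cite{Lio} orders $dK$ and $dK'$ when the data are ordered. We need their distance when the data are not ordered.

\begin{proposition}\label{prop:scalar}
Let $X\ge0$ satisfy $dX=-dA-dK+dM$. Here $A$ is continuous and adapted with integrable variation, $M$ is a continuous square-integrable martingale, and $K$ is continuous, adapted, integrable, increasing and carried by $\{X=0\}$. Let $(X',A',K',M')$ have the same properties. Then, for stopping times $\sigma\le\tau$,
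\[
E_\sigma\int_\sigma^\tau|d\Delta K|\le E_\sigma\Big[|\Delta X_\tau|+\int_\sigma^\tau|d\Delta A|\Big].
\]
\end{proposition}

\begin{proof}
Write $d\Delta K=\theta\,|d\Delta K|$ with $\theta$ predictable and $|\theta|=1$. Let $\epsilon$ be the sign of $\Delta X$ on $\{\Delta X\ne0\}$, and $\epsilon=-\theta$ on $\{\Delta X=0\}$. On $\{\Delta X>0\}$ we have $X>0$, hence $dK=0$. On $\{\Delta X<0\}$ we have $dK'=0$. So $-\epsilon\,d\Delta K=|d\Delta K|$ on all three sets. Lemma \ref{lem:max}(b), applied to the maximum of $\Delta X$ and $-\Delta X$, gives
\[
d|\Delta X|\ge\epsilon\,d\Delta X\ge|d\Delta K|-|d\Delta A|+\epsilon\,d\Delta M .
\]
Integrate and take the conditional expectation.
\end{proof}

We apply this to the gaps. The term $A$ then contains the increasing processes of the other modes, and around a cycle the resulting inequalities cannot be solved. However, the moves of a cycle are never nearly tight all at once. So we cut the time interval into pieces on which $Y$ moves little, and count the pieces.

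\begin{proposition}\label{prop:K}
Let $R$ be simple. Consider two solutions such that $\norm{\xi}_\infty$, $\norm{\xi'}_\infty$, $\norm{\varphi}_1$ and $\norm{\varphi'}_1$ are at most $\Lambda$. Then for every interval $J=[r,r']$,
\[
\sum_{i\in R}\norm{\Delta K^i}_{\var,J}\le C(\Lambda)\Big(\norm{\Delta Y}_{\infty,J}+\sum_{i\in R}\norm{\Delta\varphi^i}_{1,J}\Big).
\]
\end{proposition}

\begin{proof}
Put $\eta=\norm{\Delta Y}_{\infty,J}$ and $\rho=\sum_{i\in R}|\Delta\varphi^i|$, and take $\delta$ from lemma \ref{lem:geo}. By corollary \ref{cor:size}, the left-hand side is at most $C(\Lambda)$. So we may assume that $\eta\le\delta/2$.

Fix a stopping time $\sigma_0$ with values in $J$, and define
\[
\sigma_{k+1}=\inf\{t>\sigma_k:\ |Y_t-Y_{\sigma_k}|\ge\delta\}\wedge r'.
\]
By continuity, $\sigma_k=r'$ for $k$ large, almost surely. Let $S_k$ be the set of modes $i\in R$ which have a move and satisfy $g^i(Y_{\sigma_k})\le4\delta$. It is $\F_{\sigma_k}$-measurable. If $i\in R\setminus S_k$ has a move, then $g^i(Y)>2\delta$ and $g^i(Y')>\delta$ on $[\sigma_k,\sigma_{k+1}]$. So for all $i\in R\setminus S_k$, the processes $K^i$ and $K'^i$ are constant on this interval.

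Let $i\in R$ have a move. As it is the only move with origin $i$, the process $K^i$ is carried by $\{g^i(Y)=0\}$. Thus $X=g^i(Y)$ has the form required in proposition \ref{prop:scalar}, with $K=K^i$ and
\[
dA=(\varphi^i-p^i\cdot\varphi)\,dt-\sum_{j\in R}p^i_j\,dK^j .
\]
The same holds for the second solution. Put
\[
v^i_k=E_{\sigma_k}\int_{\sigma_k}^{\sigma_{k+1}}|d\Delta K^i|,\qquad
b_k=2\eta\,1_{\{\sigma_k<r'\}}+2E_{\sigma_k}\int_{\sigma_k}^{\sigma_{k+1}}\rho\,dt .
\]
We obtain $v^i_k\le b_k+\sum_{j\in S_k}|p^i_j|\,v^j_k$ for $i\in S_k$. By lemma \ref{lem:geo}, the identity minus $(|p^i_j|)_{i,j\in S_k}$ has an inverse with nonnegative entries. Only finitely many such matrices occur, so $\sum_{i\in R}v^i_k\le Cb_k$. Summing over $k$,
\[
\sum_{i\in R}E_{\sigma_0}\int_{\sigma_0}^{r'}|d\Delta K^i|\le C\eta\,E_{\sigma_0}[N]+C\norm{\rho}_{1,J},\qquad N=\#\{k:\sigma_k<r'\}.
\]

It remains to bound $N$. Each of the $N$ pieces, except perhaps the last, has $|Y_{\sigma_{k+1}}-Y_{\sigma_k}|=\delta$. It\^o's formula for $(Y^i-Y^i_{\sigma_k})^2$ on each piece gives
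\[
\delta^2E_{\sigma_0}[N-1]\le\sum_{i\in I}E_{\sigma_0}\sum_k(Y^i_{\sigma_{k+1}}-Y^i_{\sigma_k})^2\le\sum_{i\in I}\Big(2\delta\big(\norm{\varphi^i}_1+\norm{K^i}_{\var}\big)+\norm{Z^i}_2^2\Big).
\]
This is at most $C(\Lambda)$ by corollary \ref{cor:size}.
\end{proof}

\subsection{Stability in $BMO$ and uniqueness.}

\begin{theorem}\label{th:stab}
Let $R$ be simple and let $f$ satisfy $\Areg$. Consider two solutions with drifts
\[
\varphi=f(\cdot,Y,Z)+\chi,\qquad\varphi'=f(\cdot,Y',Z')+\chi',
\]
such that $\norm{\xi}_\infty$, $\norm{\xi'}_\infty$, $\norm{\varphi}_1$ and $\norm{\varphi'}_1$ are at most $\Lambda$. Then
\[
\norm{\Delta Y}_\infty+\sum_{i\in R}\big(\norm{\Delta Z^i}_2+\norm{\Delta K^i}_{\var}\big)\le C(\Lambda)\big(\norm{\Delta\xi}_\infty+\norm{\Delta\chi}_1\big).
\]
In particular, for a given $\xi$ there is at most one bounded solution with driver $f$.
\end{theorem}

\begin{proof}
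In this proof $C$ may depend on $\Lambda$. In the difference of the drivers, change the row $z^i$ first and the other variables afterwards. This gives $\Delta\varphi^i=\gamma^i\cdot\Delta Z^i+\psi^i$, with
\[
|\gamma^i|\le L(2+|Z^i|+|Z'^i|),\qquad|\psi^i|\le L\Big(|\Delta Y|+\sum_{j\in R}|\Delta Z^j|\Big)+|\Delta\chi| .
\]
By corollary \ref{cor:size}, both solutions are bounded and $\norm{\gamma}_2\le C$.

Let $J=[r,r']$ have length at most $\ell\le1$, and put
\[
\eta=\norm{\Delta Y}_{\infty,J},\qquad\zeta=\sum_{i\in R}\norm{\Delta Z^i}_{2,J},\qquad e=\norm{\Delta Y_{r'}}_\infty+\norm{\Delta\chi}_1 .
\]
The Cauchy--Schwarz inequality gives $\norm{\psi}_{1,J}\le C\sqrt\ell\,(\eta+\zeta)+e$. So proposition \ref{prop:Y} and \eqref{eq:bmo} yield
\begin{equation}\label{eq:eta}
\eta\le Ce+C\sqrt\ell\,(\eta+\zeta).
\end{equation}
For $i\in R$, the Cauchy--Schwarz inequality also gives $\norm{\Delta\varphi^i}_{1,J}\le C(\eta+\zeta+e)$. By proposition \ref{prop:K},
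\begin{equation}\label{eq:dK}
\norm{\Delta K^i}_{\var,J}\le C(\eta+\zeta+e),\qquad i\in R.
\end{equation}
It\^o's formula for $(\Delta Y^i)^2$ now gives, for $i\in R$,
\[
\norm{\Delta Z^i}_{2,J}^2\le\eta^2+2\eta\big(\norm{\Delta\varphi^i}_{1,J}+\norm{\Delta K^i}_{\var,J}\big)\le C\eta\,(\eta+\zeta+e).
\]
Hence $\zeta\le C(\eta+e)$. Insert this in \eqref{eq:eta} and fix $\ell$ small, independently of $J$. We get $\eta+\zeta\le Ce$, and \eqref{eq:dK} gives the same bound for the increasing processes. Iterating backward over finitely many intervals proves the estimate.

Finally, a bounded solution with driver $f$ has its drift in $\LL$. So two such solutions with the same $\xi$ have the same $Y$. They then have the same martingale part, the same drift and the same $K$.
\end{proof}

\begin{remark}
The empty set is always simple, and $R=\emptyset$ corresponds to the drivers $f^i(t,y,z^i)$ of the earlier literature. The theorem says that the rows $z^j$ with $j\in R$ may be added to every component of the driver.
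\end{remark}

\section{Existence}\label{sec:ex}

Throughout this section the system is non-branching, $R=I$, and $\xi$ is fixed.

\subsection{Principle.}

We first solve the underlying problem, in which the drift $\varphi\in\LL$ is given. Its solution $(Y^\varphi,Z^\varphi,K^\varphi)$ defines
\[
F(\varphi)=f(\cdot,Y^\varphi,Z^\varphi),\qquad G_\lambda(\varphi)=\varphi-\lambda F(\varphi),\qquad\lambda\in[0,1].
\]
So $G_\lambda(\varphi)$ is the residual drift of this triple for the driver $\lambda f$, and we look for a zero of $G_1$.

We raise $\lambda$ by small steps. At each step, a small change of the residual drift can be absorbed by the fixed point theorem, but the allowed size is only half of what it was at the previous step. To restore it we proceed as in \cite{Lio,Tev}: we cut a larger change into small pieces and absorb them one after the other. Theorem \ref{th:stab} keeps the size of the pieces uniform. The fixed point step is a form of Graves' theorem \cite{Gra}.

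\subsection{Underlying problem.}

We use the following result of \cite{EKPPQ}. Take a square-integrable drift and terminal value, and a continuous adapted obstacle with square-integrable supremum, lying below the terminal value at $T$. Then the scalar reflected BSDE has a unique solution, which is the value of the associated optimal stopping problem. In particular this value is increasing in the obstacle, and $1$-Lipschitz in it for the uniform norm.

\begin{proposition}\label{prop:under}
For every $\varphi\in\LL$ there is a unique solution with drift $\varphi$, and it is bounded.
\end{proposition}

\begin{proof}
Uniqueness follows from proposition \ref{prop:Y}, and boundedness from corollary \ref{cor:size}.

\emph{Step 1.} Assume that $|\varphi|\le M$, and let $Y^{(0)}_t=E_t[\xi+\int_t^T\varphi\,ds]$. If $i$ has no move, put $Y^{(k+1),i}=Y^{(0),i}$. Otherwise let $Y^{(k+1),i}$ solve the scalar reflected BSDE with terminal value $\xi^i$, drift $\varphi^i$ and obstacle $O^{(k),i}=p^i\cdot Y^{(k)}-c^i$. We have $O^{(k),i}_T\le\xi^i$ because $\xi\in D$.

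We claim that
\[
Y^{(k)}_t=E_t\Big[\xi+\int_t^T\beta^{(k)}ds\Big],\qquad\text{with }|\beta^{(k)}|\le M\text{ and }\beta^{(k),i}\ge\varphi^i\text{ for all }i.
\]
Suppose that this holds for $k$. Lemma \ref{lem:max}(a), applied to $X=Y^{(k+1),i}-O^{(k),i}$, gives
\[
0\le dK^{(k+1),i}\le1_{\{X=0\}}\,\big(p^i\cdot\beta^{(k)}-\varphi^i\big)\,dt .
\]
So $K^{(k+1),i}$ has a density, and adding $\varphi^i$ to it gives a process $\beta^{(k+1),i}$ which lies between $\varphi^i$ and $\max(\varphi^i,p^i\cdot\beta^{(k)})$. This proves the claim.

The sequence $Y^{(k)}$ is therefore bounded. It is increasing in case (i) of $\Ageo$, and Cauchy for the uniform norm in case (ii). In both cases it converges in $L^2(dt\otimes P)$. Let $\beta$ be a weak limit point of $\beta^{(k)}$ in this space. Then the limit of $Y^{(k)}$ is the continuous process $Y_t=E_t[\xi+\int_t^T\beta\,ds]$, and it takes its values in $D$.

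Put $K=\int_0^\cdot(\beta-\varphi)ds$, which is increasing, and obtain $Z$ by martingale representation. If $i$ has no move, then $K^i=0$. Otherwise,
\[
E\int_0^T\big(Y^{(k+1),i}-O^{(k),i}\big)\big(\beta^{(k+1),i}-\varphi^i\big)\,dt=0 .
\]
The first factor converges strongly, and the second one weakly along a subsequence. Hence $E\int_0^Tg^i(Y)\,dK^i=0$.

\emph{Step 2.} For $\varphi\in\LL$, let $(Y^k,Z^k,K^k)$ be the solution with drift $\varphi^k=\varphi1_{\{|\varphi|\le k\}}$. The energy inequality and dominated convergence give $\int_0^T|\varphi^k-\varphi|dt\to0$ in $L^2$. By proposition \ref{prop:Y} and Doob's inequality, $(Y^k)$ is Cauchy for the norm $(E\sup_t|\cdot|^2)^{1/2}$. By \eqref{eq:size}, $(K^k_T)$ is bounded in $L^2$. It\^o's formula for $(Y^{k,i}-Y^{l,i})^2$ then shows that $(Z^k)$ is Cauchy in $L^2(dt\otimes P)$. By the equation, $(K^k)$ is Cauchy for the same norm as $(Y^k)$.

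Along a subsequence, the paths of $Y^k$ and $K^k$ converge uniformly. So the conditions $Y^k\in D$ and $\int_0^Tg^i(Y^k)\,dK^{k,i}=0$ pass to the limit.
\end{proof}

\subsection{A priori bound.}

\begin{proposition}\label{prop:apriori}
Let $f$ satisfy $\Agr$. There is $\Lambda_0$ such that, for all $\lambda\in[0,1]$, every bounded solution with driver $\lambda f$ satisfies $\norm{\lambda f(\cdot,Y,Z)}_1\le\Lambda_0$. In case (a), every solution with driver $\lambda f$ is bounded.
\end{proposition}

\begin{proof}
It is enough to bound $\norm{Y}_\infty+\norm{Z}_2$. Write $\varphi=\lambda f(\cdot,Y,Z)$.

\emph{Case (a).} Let $J=[r,r']$ have length at most $\ell\le1$, and suppose that $Y_{r'}$ is bounded. Let $\sigma$ be a stopping time with values in $J$, and let $H_\sigma$ be the left-hand side of \eqref{eq:size} for $\tau=r'$. It is finite almost surely. By \eqref{eq:size} and the Cauchy--Schwarz inequality,
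\[
H_\sigma\le C(1+\norm{Y_{r'}}_\infty^2)+C\ell H_\sigma .
\]
Fix $\ell$ with $C\ell\le\frac12$, and iterate backward from $T$.

\emph{Case (b).} We can write $\varphi^i=\gamma^i\cdot Z^i+\psi^i$ with $|\gamma^i|\le L|Z^i|$ and $|\psi^i|\le L(1+|Y|)$. Compare the solution with $(y^\circ,0,0)$ by proposition \ref{prop:Y}. The function $u(t)=\norm{Y-y^\circ}_{\infty,[t,T]}$ then satisfies
\[
u(t)\le\norm{\xi-y^\circ}_\infty+L\int_t^T(1+|y^\circ|+u(s))\,ds,
\]
and Gronwall's lemma bounds $\norm{Y}_\infty$. We then use the exponential transform, as in \cite{Lio}. With $b=2L+2$, and since $K^i$ is increasing,
\[
d\,e^{-bY^i}\ge b\,e^{-bY^i}\big(|Z^i|^2-L(1+|Y|)\big)\,dt-b\,e^{-bY^i}Z^i\,dW .
\]
Taking conditional expectations bounds $\norm{Z^i}_2$.
\end{proof}

\subsection{Perturbation of a solution.}

Let $f$ satisfy $\Areg$ and $\Agr$. Put $\Lambda=\max(\Lambda_0+1,\norm{\xi}_\infty)$. We denote closed balls of $\LL$ by $\BB(\varphi,\rho)$, and put $\BB=\BB(0,\Lambda)$. There are constants $C_0,C_1\ge1$ such that, for $\varphi,\varphi'\in\BB$ and $\lambda\in[0,1]$,
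\begin{gather}
\norm{F(\varphi)}_1\le C_1,\qquad\norm{F(\varphi)-F(\varphi')}_1\le C_1\norm{\varphi-\varphi'}_1,\label{eq:F}\\
\norm{\varphi-\varphi'}_1\le C_0\norm{G_\lambda(\varphi)-G_\lambda(\varphi')}_1.\label{eq:G}
\end{gather}
Indeed, corollary \ref{cor:size}, $\Areg$ and the Cauchy--Schwarz inequality give the first bound, as well as
\[
\norm{F(\varphi)-F(\varphi')}_1\le C(\norm{\Delta Y}_\infty+\norm{\Delta Z}_2).
\]
Theorem \ref{th:stab} with the zero driver and $\chi=\varphi$ then completes \eqref{eq:F}. The same theorem with the driver $\lambda f$ and $\chi=G_\lambda(\varphi)$ bounds $\norm{F(\varphi)-F(\varphi')}_1$ by a multiple of $\norm{G_\lambda(\varphi)-G_\lambda(\varphi')}_1$. Since $\varphi=G_\lambda(\varphi)+\lambda F(\varphi)$, this gives \eqref{eq:G}.

\begin{proposition}\label{prop:pert}
Let $\lambda\in[0,1]$ and $\BB(\varphi,\rho)\subset\BB$. If $\norm{\chi-G_\lambda(\varphi)}_1<\rho/C_0$, then there is a unique $\varphi'\in\BB(\varphi,\rho)$ with $G_\lambda(\varphi')=\chi$.
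\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:G}. Existence is clear for $\lambda=0$. Assume that it holds for some $\lambda$ and all balls. It suffices to prove it for $\mu=\lambda+\varepsilon\le1$, where $0<\varepsilon\le(2C_0C_1)^{-1}$.

\emph{Step 1: one small perturbation.} Suppose that $\norm{\chi-G_\mu(\varphi)}_1<\rho/(2C_0)$. For $\phi\in\BB(\varphi,\rho)$,
\[
\norm{\chi+\varepsilon F(\phi)-G_\lambda(\varphi)}_1\le\norm{\chi-G_\mu(\varphi)}_1+\varepsilon\norm{F(\phi)-F(\varphi)}_1<\rho/C_0 .
\]
So there is a unique $\Gamma(\phi)\in\BB(\varphi,\rho)$ with $G_\lambda(\Gamma(\phi))=\chi+\varepsilon F(\phi)$. By \eqref{eq:F} and \eqref{eq:G}, $\Gamma$ is a $\frac12$-contraction. Its fixed point $\varphi'$ satisfies $G_\mu(\varphi')=\chi$.

\emph{Step 2: a series of perturbations.} Now suppose only that $d=\norm{\chi-G_\mu(\varphi)}_1<\rho/C_0$, and put $\rho'=\rho-C_0d>0$. Choose $N$ with $d/N<\rho'/(2C_0)$, and let
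\[
\chi_k=G_\mu(\varphi)+\tfrac kN\big(\chi-G_\mu(\varphi)\big),\qquad k=0,\dots,N.
\]
Start from $\varphi_0=\varphi$. If $\varphi_k\in\BB$ satisfies $G_\mu(\varphi_k)=\chi_k$, then \eqref{eq:G} gives $\norm{\varphi_k-\varphi}_1\le C_0d$. Hence $\BB(\varphi_k,\rho')\subset\BB(\varphi,\rho)$. Step 1, applied to this smaller ball, provides $\varphi_{k+1}\in\BB(\varphi,\rho)$ with $G_\mu(\varphi_{k+1})=\chi_{k+1}$. Take $\varphi'=\varphi_N$.
\end{proof}

\subsection{Existence theorem.}

\begin{theorem}\label{th:exist}
Let the system be non-branching, and let $f$ satisfy $\Areg$ with $R=I$, and $\Agr$. For every bounded $D$-valued $\xi$ there is a unique bounded solution with driver $f$. In case (a) of $\Agr$ there is no other square-integrable solution.
\end{theorem}

\begin{proof}
Both uniqueness statements follow from theorem \ref{th:stab} and proposition \ref{prop:apriori}.

We have $G_0(0)=0$. Suppose that $G_\lambda(\varphi)=0$ for some $\varphi\in\BB$. Then $(Y^\varphi,Z^\varphi,K^\varphi)$ is a bounded solution with driver $\lambda f$. So $\norm{\varphi}_1\le\Lambda_0$, and $\BB(\varphi,1)\subset\BB$. For $\lambda<\mu\le1$ with $\mu-\lambda\le(2C_0C_1)^{-1}$, we have
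\[
\norm{G_\mu(\varphi)}_1=(\mu-\lambda)\norm{F(\varphi)}_1<1/C_0 .
\]
Proposition \ref{prop:pert} gives a zero of $G_\mu$ in $\BB$. After finitely many steps we reach $\mu=1$.
\end{proof}

The theorem applies to switching between two modes, to switching along a cycle of any length, and to randomized switching with one transition law per mode. It also covers the orthant.

\begin{corollary}\label{cor:orthant}
Let $\Pi$ be an $n\times n$ matrix such that $(|\Pi_{ij}|)$ has spectral radius less than $1$. Let $h$ be a driver which is Lipschitz in $(y,z)$, with $h(\cdot,0,0)$ bounded, and let $\xi$ be bounded with values in $\R^n_+$. Then
\[
dX=-h(t,X,U)\,dt-(\mathrm{Id}-\Pi)\,dK+U\,dW,\quad X_T=\xi,\quad X\in\R^n_+,\quad\int_0^TX^i\,dK^i=0\ \ (i\in I),
\]
has a unique square-integrable solution $(X,U,K)$ with $K$ continuous, increasing and null at $0$.
\end{corollary}

\begin{proof}
Let $v=(\mathrm{Id}-(|\Pi_{ij}|))^{-1}(1,\dots,1)^\top$ and $V=\mathrm{diag}(v)$. Then $v$ has positive entries, and the rows $p^i$ of $V^{-1}\Pi V$ satisfy $\Ageo$(ii). Put $Y=V^{-1}(\mathrm{Id}-\Pi)^{-1}X$ and replace $K$ by $V^{-1}K$. The equation becomes \eqref{eq:main}, with gaps $g^i(Y)=X^i/v_i$ and a Lipschitz driver.
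\end{proof}

\section{Non-uniqueness when a mode has two exits}\label{sec:branch}

We return to the switching system \eqref{eq:switch}, in which every cycle has positive cost. An edge $(i,j)$ is \emph{redundant} if some other simple path from $i$ to $j$ has cost at most $c_{ij}$. Its constraint then follows from those along the path. If its gap vanishes at a point of $D$, so does the gap of the first edge of the path. So deleting it changes neither $D$ nor the tight modes, and leaves the equation unchanged. Deleting such edges one at a time, we may assume that none is left.

Suppose that some mode has two outgoing edges, and label the modes so that these are $(3,1)$ and $(3,2)$.

\begin{lemma}\label{lem:corner}
There are $y_*\in D$ and $\eta>0$ such that, at $y_*$, the gaps of $(3,1)$ and $(3,2)$ vanish and all the other gaps are at least $\eta$.
\end{lemma}

\begin{proof}
Lower the cost of every other edge by $\eta$, and call the new costs $c'$. For $\eta$ small, cycles still have positive cost, and $(3,1)$ and $(3,2)$ are still the cheapest paths between their endpoints. Let $d(i,j)$ be the least $c'$-cost of a path from $i$ to $j$, with $d(i,i)=0$, and $d(i,j)=\infty$ if there is no path. Put
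\[
y_*^j=\min\big(d(3,j),\ M+\min_id(i,j)\big).
\]
Then $y_*^j\le y_*^i+c'_{ij}$ for every edge $(i,j)$. For $M$ large, $y_*^3=0$, $y_*^1=c_{31}$ and $y_*^2=c_{32}$.
\end{proof}

Near $y_*$, mode $3$ can follow either mode $1$ or mode $2$, so $Z^3$ reveals which of the two obstacles is higher. We let $Y^1$ oscillate, with a tiny amplitude and a much larger volatility, and we reward mode $1$ for the volatility of mode $3$. If mode $3$ follows mode $1$, the reward lifts the first obstacle above the second. If it follows mode $2$, there is no reward and the first obstacle stays below. The next lemma makes both situations consistent. We write $W^1=e\cdot W$, where $e$ is the first basis vector of $\R^m$.

\begin{lemma}\label{lem:osc}
Let $\kappa,\eta>0$. There are a Borel function $\alpha$ on $[0,T]\times\R$ with $|\alpha|\le\kappa$, and a smooth function $q\ge0$ on $[0,T]\times\R$ with bounded derivatives of all orders, such that the following hold.
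\begin{enumerate}
\item We have $q(0,\cdot)=q(T,\cdot)=0$ and $q\le\eta/2$. The function $h=\partial_tq+\frac12\partial_x^2q$ satisfies $|h|\le\min(1,\eta/(2T))$.
\item Let $\Phi(t,z)$, for $z\in\R^m$, be either $\kappa|z|$ or $\alpha(t,W^1_t)\,e\cdot z$. Then the solution of the scalar Lipschitz BSDE
\[
dU=-\big(\Phi(t,\zeta)+h(t,W^1_t)\big)\,dt+\zeta\,dW,\qquad U_T=0,
\]
satisfies $0\le U\le\eta/2$ and $U_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_k=T(1-2^{-k})$ and $I_k=[t_k,t_{k+1})$. Let $J_k$ be the middle half of $I_k$, so that $|J_k|=T2^{-k-2}$. Fix a smooth function $\theta:\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$. Put
\[
\theta_k(t)=\theta\Big(\frac{t-t_k}{|I_k|}\Big),\qquad\varepsilon_k=2^{-k^2},\qquad\nu_k=16^k .
\]
For a large integer $k_0$, define
\[
q(t,x)=\sum_{k\ge k_0}\varepsilon_k\theta_k(t)(1+\cos\nu_kx),\qquad\alpha(t,x)=\kappa\sum_{k\ge k_0}1_{I_k}(t)\sin\nu_kx .
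\]
The terms of $q$ have disjoint supports. Any fixed derivative of the $k$-th term is bounded by $C^k\varepsilon_k$ for some $C$, and this tends to $0$. So $q$ is smooth up to $T$, and point 1 holds for $k_0$ large. The scalar comparison theorem gives $U\le T\sup|h|\le\eta/2$.

Let $V_t=U_t+q(t,W^1_t)$ and $\tilde\zeta=\zeta+e\,\partial_xq$, where functions of $(t,x)$ are evaluated at $(t,W^1_t)$. Then $dV=-\Phi(t,\zeta)\,dt+\tilde\zeta\,dW$ and $V_T=0$. For both choices of $\Phi$,
\[
\Phi(t,\zeta)\ge\alpha\,e\cdot\zeta=\alpha\,e\cdot\tilde\zeta-\alpha\,\partial_xq .
\]
Let $dQ=\mathcal E(\int\alpha\,dW^1)_T\,dP$. As $\alpha$ is bounded, we obtain
\begin{equation}\label{eq:gain}
V_t\ge E^Q_t\int_t^T(-\alpha\,\partial_xq)\,ds=E^Q_t\int_t^T\kappa\sum_{k\ge k_0}\varepsilon_k\nu_k\theta_k(s)\sin^2(\nu_kW^1_s)\,ds .
\end{equation}
Under $Q$, the process $W^1$ is a Brownian motion with a drift bounded by $\kappa$. For $t\le t_k$, It\^o's formula for $\cos(2\nu_kW^1)$ on $J_k$ gives
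\[
\Big|E^Q_t\int_{J_k}\cos(2\nu_kW^1_s)\,ds\Big|\le\frac1{\nu_k^2}+\frac{\kappa|J_k|}{\nu_k}\le\frac{|J_k|}2 ,
\]
provided that $k_0$ is large. Hence $E^Q_t\int_{J_k}\sin^2(\nu_kW^1_s)\,ds\ge|J_k|/4$. All the terms in \eqref{eq:gain} are nonnegative, so
\[
V_t\ge\tfrac14\kappa\,\varepsilon_k\nu_k|J_k|=\kappa T\,2^{-k^2+3k-4}\qquad\text{for }k\ge k_0\text{ and }t\le t_k .
\]
For $t\in I_k$ with $k\ge k_0$, we use this bound with $k+1$ in place of $k$. For $k_0$ large it gives
\[
V_t\ge\kappa T\,2^{k-2}\varepsilon_k\ge2\varepsilon_k\ge q(t,W^1_t),
\]
that is, $U_t\ge0$. For $t\le t_{k_0}$ we have $q=0$, so $U_t=V_t>0$.
\end{proof}

\begin{theorem}\label{th:nonuniq}
Suppose that $(3,1)$ and $(3,2)$ are edges of a graph with no redundant edge. Let $T,\kappa>0$ be arbitrary. Take $y_*$ and $\eta$ from lemma \ref{lem:corner}, and $h$ and either choice of $\Phi$ from lemma \ref{lem:osc}. Then \eqref{eq:switch}, with $\xi=y_*$ and
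\[
f^1=\Phi(t,z^3)+h(t,W^1_t),\qquad f^3=\Phi(t,z^3)-1,\qquad f^i=0\ \text{ for }i\ne1,3,
\]
has two bounded solutions with different initial values.
\end{theorem}

\begin{proof}
In both solutions we take $(Y^i,Z^i,K^i)=(y_*^i,0,0)$ for $i\ne1,3$, and $K^1=0$. Both will stay within $\eta/2$ of $y_*$. So only the constraints $(3,1)$ and $(3,2)$ need to be checked.

\emph{First solution.} Put
\[
Y^1=y_*^1+U,\qquad Y^3=y_*^3+U,\qquad Z^1=Z^3=\zeta,\qquad dK^3=(1+h(t,W^1_t))\,dt .
\]
The equations for $Y^1$ and $Y^3$ both reduce to the equation for $U$, and $K^3$ is increasing since $|h|\le1$. The gap of $(3,1)$ is identically $0$, so mode $3$ is always tight. The gap of $(3,2)$ is $U\ge0$.

\emph{Second solution.} Put
\[
Y^1_t=y_*^1-q(t,W^1_t),\qquad Z^1_t=-e\,\partial_xq(t,W^1_t),\qquad Y^3=y_*^3,\qquad Z^3=0,\qquad K^3_t=t .
\]
Here $\Phi(t,Z^3)=0$. The equation for $Y^1$ is It\^o's formula for $q$, and the one for $Y^3$ is immediate. The gap of $(3,2)$ is identically $0$, and the gap of $(3,1)$ is $q\ge0$.

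The two values of $Y^1_0$ are $y_*^1+U_0$ and $y_*^1$, and $U_0>0$.
\end{proof}

\begin{remark}
The example is Markovian, with a constant terminal value. With the first choice of $\Phi$, the driver is smooth in $(t,x)$. With the second, it is affine in $z$. In both cases it does not depend on $y$, and the only off-diagonal dependence is that of $f^1$ on $z^3$.

Consider the complete graph on $n\ge3$ modes, with $c_{ik}<c_{ij}+c_{jk}$ for distinct $i,j,k$. No edge is redundant, and any two distinct modes can play the roles of $1$ and $3$. So in this classical case, the restriction on the dependence in $z$ made in \cite{HT,HZ,CEK} cannot be relaxed in a single entry.
\end{remark}

We can now state the answer to the question raised in the introduction.

\begin{theorem}\label{th:class}
Consider \eqref{eq:switch} with constant costs, where every cycle has positive cost and no edge is redundant. The following are equivalent.
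\begin{enumerate}
\item Every mode has at most one outgoing edge.
\item For every bounded $D$-valued $\xi$, and every driver which is Lipschitz in $(y,z)$ with $f(\cdot,0,0)$ bounded, there is exactly one square-integrable solution.
\end{enumerate}
\end{theorem}

\begin{proof}
If 1 holds, the system is non-branching, and 2 follows from theorem \ref{th:exist} in case (a). If 1 fails, then 2 fails by theorem \ref{th:nonuniq}.
\end{proof}

\section{Conclusion}

We have determined the switching graphs for which the reflected system is well posed with an arbitrary Lipschitz driver. When each mode has at most one exit, each increasing process acts on a single gap. Its total variation is then locally Lipschitz in the data, and so is $Z$ in $BMO$. This is what allows the perturbation procedure of \cite{Lio,Tev} to run with obstacles that move with the solution. When a mode has two exits, one increasing process serves two gaps, and uniqueness can fail.

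The counterexample applies to any theory that includes bounded Markovian data. The positive results have a narrower scope: they assume bounded data, constant costs and constant directions of reflection. Boundedness enters proposition \ref{prop:K} through the number of pieces, and we do not know whether uniqueness persists on long cycles for data which are only square integrable. We have not considered existence for branching systems.

\end{document}
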